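# On complex oscillation and quantization of non-homogeneous linear ODEs with a coefficient of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the orders of growth of $A$ for which $f''+Af=F$ can have a complex non-oscillatory solution, when $A$ has larger order than $F$. Hellerstein, Miles and Rossi excluded orders up to $1/2$. We show that every larger order occurs, for every prescribed entire function $F\not\equiv0$. The same threshold holds for equations of any order, with $A$ in any position and the remaining data prescribed polynomials. For these equations we prove the inequality $1/\rho(A)+1/\rho(f)\le2$, and in the main cases we find all possible pairs of orders. The solutions are obtained by solving infinitely many quantization conditions at once on a family of flat surfaces.

## 1. Introduction and the main results

Let $A$ be a transcendental entire function, let $F\not\equiv0$ be entire, and consider

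$$f''+A(z)f=F(z).\tag{1.1}$$

We write $\rho(f)$ for the order of a solution and $\lambda(f)$ for the exponent of convergence of its zeros. The solution is *complex non-oscillatory* if $\lambda(f)<\infty$. When $A$ and $F$ have finite order, this is equivalent to $\rho(f)<\infty$ (Lemma 7.1).

Chiang and Yu [7] proved that

$$f''+(e^{2z}-\nu^2)f=e^{(\mu+1)z}\tag{1.2}$$

has a non-oscillatory solution exactly when one of $\mu\pm\nu$ is a positive odd integer. The solution is then a terminating Lommel function. They call this a *function-theoretic quantization*. It raises the question of how special $A$ must be for such a solution to exist.

Finite order solutions of non-homogeneous equations were studied by Gundersen and Steinbart [12]. The main general obstruction is the following.

**Theorem A** (Hellerstein, Miles and Rossi [13]). *Let $g_0,\dots,g_{n-1},F$ be entire. Suppose that one $g_s$ has order at most $1/2$, and that its order exceeds those of $F$ and of the other $g_j$. Then every solution of $f^{(n)}+\sum g_jf^{(j)}=F$ is a polynomial or has infinite order.*

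For integer orders there are elementary examples, such as $f=\exp(z^k)$. We know of no earlier non-oscillatory solution of (1.1) with $\rho(F)<\rho(A)$ and $\rho(A)$ not an integer. The parallel question for $f''+Af=0$ is the conjecture of Bank and Laine [3], disproved by Bergweiler and Eremenko [4, 5]. Their special Bank–Laine functions solve first order equations $f'+Af=1$. Their method rests on the link between that equation and locally univalent maps, which (1.1) does not have.

Put

$$\mathcal R=\{(\rho,\sigma):\ 0<\rho\le\sigma<\infty,\ \ 1/\rho+1/\sigma\le2\}.$$

**Theorem 1.1.** *Let $F\not\equiv0$ be entire.*

*(a) Let $\rho(F)<\rho<\infty$. There is an entire function $A$ of order $\rho$ for which (1.1) has a non-oscillatory solution if and only if $\rho>1/2$.*

*(b) Let $F$ be a polynomial. As $A$ ranges over the transcendental entire functions of finite order and $f$ over the non-oscillatory solutions, the pairs $(\rho(A),\rho(f))$ fill exactly $\mathcal R$. Moreover $\lambda(f)=\rho(f)$ whenever $\rho(f)>\rho(A)$.*

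This follows from two results on equations of any order. Let $0\le s<n$ and $m=n-s$, let the $a_j$ be polynomials, and consider

$$f^{(n)}+A(z)f^{(s)}+\sum_{0\le j<n,\ j\ne s}a_j(z)f^{(j)}=F(z).\tag{1.3}$$

We assume that

$$F,a_0,\dots,a_{s-1}\ \text{ do not all vanish identically.}\tag{1.4}$$

Otherwise the lemma on the logarithmic derivative, applied to $f^{(s)}$, excludes transcendental solutions of finite order. Put $m_j=\min\{m,(n-j)/2\}$.

**Theorem 1.2.** *Let $F$ be a polynomial.*

*(a) If $A$ is transcendental and $f$ is a transcendental solution of (1.3) of finite order, then $(\rho(A),\rho(f))\in\mathcal R$.*

*(b) Let $(\rho,\sigma)\in\mathcal R$, and suppose that for each $j$ with $a_j\not\equiv0$,*

$$\deg a_j+(n-j)(1-\rho)<m_j(\sigma-\rho).\tag{1.5}$$

*Then there is an entire function $A$ of order $\rho$ such that (1.3) has a solution of order $\sigma$.*

**Theorem 1.3.** *Let $s=0$, let $F\not\equiv0$ be any entire function, and let $\max\{1/2,\rho(F)\}<\rho<\infty$. Then there is an entire function $A$ of order $\rho$ such that (1.3) has a transcendental solution of finite order.*

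In particular, Theorem A is sharp for every $n$ and $s$, even with the remaining polynomial data prescribed.

**Corollary 1.4.** *Let $F$ be a polynomial. A transcendental entire $A$ of order $\rho<\infty$ for which (1.3) has a transcendental solution of finite order exists if and only if $\rho>1/2$.*

**Corollary 1.5.** *If in addition the $a_j$ are constants and $s\le n/2$, then the pairs $(\rho(A),\rho(f))$ that occur are exactly those of $\mathcal R$.*

**Remark 1.6.** Theorem 1.2 allows $F\equiv0$. It therefore also covers $f''+Af'+Bf=0$ with any prescribed polynomial $B\not\equiv0$; compare [10], [14] and [11, Question 5.4]. We do not know whether (1.5) can be dropped, or whether transcendental $a_j$ can be prescribed.

The main idea is to prescribe the periods of $A^{1/m}dz$ between consecutive zeros of $A$. Each zero carries a distinguished solution. Two neighbouring solutions coincide exactly when the period between them satisfies a quantization condition, and a fixed point theorem solves all these conditions together.

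Several ingredients have earlier sources. Quasiconformal gluing, and spiralling as a way to adjust the order, come from [4, 5]. For $m=1$ our surfaces are relatives of the comb surfaces of MacLane and Vinberg [8]. The sectorial estimates follow classical asymptotic integration [18]. The inequality in Theorem 1.2(a) is modelled on Rossi's [16].

We construct the surfaces in §2, the distinguished solutions in §3, and the quantization conditions in §4. Theorems 1.2 and 1.3 are proved in §§5 and 6, and the remaining statements in §7. In §8 we return to (1.2). Appendix A states the standard results that we use.

## 2. A family of flat surfaces

Until the end of §5.1 we fix data as in Theorem 1.2(b). If $F\equiv0$, let $j$ be least with $a_j\not\equiv0$ and replace $f$ by $f-z^j$. This replaces $F$ by $-j!\,a_j$. So we may assume that $F\not\equiv0$.

Choose $0<\epsilon\le1/8$ so that (1.5) holds with $m_j-2\epsilon$ in place of $m_j$. Put

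$$\beta=\frac\sigma\rho,\qquad\gamma=\frac m{m+1},\qquad\alpha=\frac1{10m},\qquad\langle\zeta\rangle=|\zeta|+2 .$$

Since $(\rho,\sigma)\in\mathcal R$, there is $\tau\ge0$ with $1/\rho=2\beta(\beta+1)/((\beta+1)^2+\tau^2)$. For a large parameter $\Lambda$, put

$$p_k=\Lambda\langle k\rangle^{\beta-1}\log\langle k\rangle\quad(k\ge0),\qquad p_k=e^{\pi\tau}p_{-k}\quad(k<0),$$

$$\mathcal D=\{d=(d_k)_{k\in\mathbb Z}:\ |d_k-ip_k|\le p_k^{1-\epsilon/2}\}.$$

Constants $C,c$, and those implied by $\asymp$, do not depend on $k$, $d$ or $\Lambda$ unless we say otherwise. The parameter $\Lambda$ is chosen last. We write $Q\approx T^a$ if for each $\eta>0$ there is $C_\eta$ with $C_\eta^{-1}T^{a-\eta}\le Q\le C_\eta T^{a+\eta}$.

Given $d\in\mathcal D$, put $c_0=0$ and $c_{k+1}=c_k+d_k$. Cut the $w$-plane along each ray $c_k+[0,\infty)$, and insert there a sector $W_k$ of opening $2\pi/m$. Call the resulting surface $X=X(d)$.

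The polygonal line with vertices $c_k$ divides $X$ into a left part $X^-$ and a right part $X^+$. The right part consists of the sectors $W_k$ and the half-strips $\Pi_k=[c_k,c_{k+1}]+[0,\infty)$. Flat coordinates $w$ on $X$ are determined up to translations and $m$-th roots of unity. The cone angle at $c_k$ is $2\pi/\gamma$, so $dw^m$ is a holomorphic differential with a simple zero at each $c_k$. Since the cone angles exceed $2\pi$, geodesics in $X$ are unique [6]. Hence flat discs and sectors without interior vertices are embedded.

Let $P$ be the piecewise linear function with $P(k)=p_k$.

**Lemma 2.1.** *There is a homeomorphism $\Theta:\mathbb C\to X$ with $\Theta(ik)=c_k$ that maps the right and left half-planes onto $X^+$ and $X^-$. At $\zeta=x+iy$ it multiplies lengths by a factor comparable to*

$$J(\zeta)=P(y)e^{2\pi x/m}\quad(x\ge0),\qquad J(\zeta)=P(|\zeta|)\quad(x<0).$$

*In particular, $\Theta$ is $K$-quasiconformal with $K$ independent of $d$ and $\Lambda$.*

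*Proof.* First let $d_k=ip_k$ for all $k$. Let $r$ be the distance from $X^-$. The arc of a level curve of $r$ between the bisectors of $W_k$ and $W_{k+1}$ has length $Q=p_k+2\pi r/m$. For $x\ge0$ and $k\le y\le k+1$, take $r=P(y)(e^{2\pi x/m}-1)$, and let $\Theta(\zeta)$ be the point of this arc at arc length $(y-k)Q$ from its lower end. Direct computation in the sectors and half-strips gives the orthonormal coframe

$$dr=\frac{2\pi}m(P+r)\,dx+\frac{rP'}P\,dy,\qquad Q\,dy+O(p_k/Q)\,dr .\tag{2.1}$$

Since $P'/P=O(1/\langle y\rangle)$, the assertion follows for $x\ge0$.

Let $q$ be piecewise linear with $iq(k)=c_k$. For $\pi/2\le v\le3\pi/2$, put

$$\Theta(re^{iv})=q(r)^{3/2-v/\pi}\,|q(-r)|^{v/\pi-1/2}\,e^{iv}.\tag{2.2}$$

This matches the first definition on the imaginary axis. It has the stated distortion because $|q(\pm r)|/r\asymp q'(\pm r)\asymp P(r)$.

For general $d$, compose with the map that is the identity on each sector and, on the $k$-th full horizontal strip, is given by $x+iq(k)+i\theta p_k\mapsto x+c_k+\theta d_k$ for $0\le\theta\le1$. On that strip it is bi-Lipschitz with constant $1+O(p_k^{-\epsilon/2})$. ∎

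Thus there is a conformal map $z:X\to\mathbb C$. Put $\chi=z\circ\Theta$, normalized by $\chi(-L)=0$ and $\chi(0)=L$, and set

$$z_k=\chi(ik),\qquad\delta_k=|\chi(ik+1)-z_k|.$$

By quasisymmetry (A1), $|z_k|\ge cL$ and $\delta_k+|z_{k+1}-z_k|\le CL^{-1/K}|z_k|$. Fix $L$ so large that

$$|z_k|\ge2,\qquad\delta_k\le|z_k|,\qquad|F(z_k)|\asymp|z_k|^{\deg F},\qquad|F(z_{k+1})/F(z_k)-1|\le\tfrac12 .\tag{2.3}$$

We define the entire function $A$ by

$$A(z)\,dz^m=(-1)^{m+1}dw^m.\tag{2.4}$$

**Lemma 2.2.** *We have $\langle\chi(\zeta)\rangle\approx\langle\zeta\rangle^{1/\rho}$. For real $y$ and $1\le r\le\langle y\rangle$,*

$$r^{-1}|\chi(iy+r)-\chi(iy)|\approx\langle y\rangle^{1/\rho-1}.$$

*Proof.* Put $\kappa=2\beta/(\beta+1-i\tau)$, so that $\operatorname{Re}\kappa=1/\rho$. Define $\phi$ by

$$\log\phi(re^{iv})=\begin{cases}\kappa(\log r+iv),&|v|\le\pi/2,\\ \kappa\big(\log r+i\pi/2+(\tau+i)(v-\pi/2)/\beta\big),&\pi/2\le v\le3\pi/2.\end{cases}$$

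The choice of $\kappa$ makes $\phi$ continuous on the negative imaginary axis. It is a quasiconformal homeomorphism of the plane, with $|\phi|\asymp|\zeta|^{1/\rho}$ and length distortion comparable to $|\zeta|^{1/\rho-1}$.

In (2.2), the derivatives of $\log\Theta$ with respect to $\log r$ and $v$ tend to $\beta$ and $\tau+i$ as $r\to\infty$. Combine this with (2.1) and $p_k\to\infty$. The complex dilatation of $\psi=\chi\circ\phi^{-1}$ at $\phi(\zeta)$ then tends to $0$ as $|\operatorname{Re}\zeta|\to\infty$ with $\arg\zeta$ bounded away from $0$ and $\pi$, uniformly in $d$ and $\Lambda$.

Apply (A2) to affine rescalings of $\psi$. For each $\eta>0$ we obtain $T_0$ such that

$$2^{1-\eta}\le\left|\frac{\psi(Z+2T)-\psi(Z)}{\psi(Z+T)-\psi(Z)}\right|\le2^{1+\eta}$$

in each of the following cases:

- $Z=0$ and $T\ge T_0$;
- $Z=\phi(iy)$ and $T_0\langle y\rangle^{1/\rho-1}\le T\le\langle y\rangle^{1/\rho}/T_0$.

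Multiply over dyadic scales, using (A1) for the boundedly many scales left over. The first case gives the first assertion. The second case, started from the scale $T\asymp|Z|$, gives the second. ∎

In particular $|z_k|\approx\langle k\rangle^{1/\rho}$ and $\delta_k\approx\langle k\rangle^{1/\rho-1}$. By the choice of $\epsilon$,

$$|z_k|^{\deg a_j}\,\delta_k^{\,n-j}\le Cp_k^{\,m_j-2\epsilon}\qquad(a_j\not\equiv0).\tag{2.5}$$

Write $z'=dz/dw$, and let $D$ be the distance in $X$ to the nearest vertex. Koebe's theorems give

$$|z''/z'|\le4/D,\qquad D|z'|\le4|z-z_k|\quad\text{for every }k.\tag{2.6}$$

Near $c_k$, let $\hat t$ be the conformal coordinate that is positive on the bisector of $W_k$ and satisfies $|w-c_k|=\gamma|\hat t|^{1/\gamma}$. Then $dw^m=-\hat t\,d\hat t^{\,m}$. Let $\varrho_k$ be the value of $dz/d\hat t$ at $c_k$. The function $z$ is univalent on a $\hat t$-disc of radius $cp_k^\gamma$. On a smaller disc of comparable radius, Koebe's theorem and (A1) therefore give

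$$|dz/d\hat t|\asymp|\varrho_k|\asymp\delta_kp_k^{-\gamma},\qquad|z-z_k|\asymp|\varrho_k\hat t|.\tag{2.7}$$

**Lemma 2.3.** *Fix $\Lambda$ and $x_0\ge1$, and let $z=\chi(\zeta)$.*

*(a) If $\operatorname{Re}\zeta\ge1$, then $\log|A(z)|=2\pi\operatorname{Re}\zeta+O(\log\langle\zeta\rangle)$.*

*(b) If $\operatorname{Re}\zeta\le x_0$, then $|A(z)|\big/\min\{1,\ \min_k|z-z_k|/\delta_k\}\approx\langle z\rangle^{m(\sigma-1)}$.*

*Consequently $\rho(A)=\rho$.*

*Proof.* Suppose that $\operatorname{dist}(\zeta,i\mathbb Z)\ge c$, and put $r=1+\max\{0,-\operatorname{Re}\zeta\}$. Lemma 2.1 gives $D\asymp rJ$. By Koebe's theorem and (A1),

$$|A|^{-1/m}=|z'|\asymp\frac{|\chi(\zeta+r)-\chi(\zeta)|}{rJ}.$$

In case (a) the numerator lies between two powers of $\langle\zeta\rangle$. In case (b), Lemma 2.2 and (A1) give $|z'|\approx\langle\zeta\rangle^{1/\rho-\beta}$, so $|z'|\approx\langle z\rangle^{1-\sigma}$. Near $ik$, (2.7) gives $|A|\asymp(p_k/\delta_k)^m|z-z_k|/\delta_k$. This proves (a) and (b), and Lemma 2.2 then gives the order. ∎

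Let $S_k$ be the union of the rays from $c_k$ that make an angle at most $\pi/2+\pi/m-\alpha$ with the bisector of $W_k$. For large $\Lambda$ the edges $[c_j,c_{j+1}]$ are within $\alpha/4$ of the vertical. So these rays, and those within a further angle $\alpha/2$, stay in $X^+$. Each time such a ray crosses a sector, its direction relative to the half-strips changes by $2\pi/m$. It therefore meets boundedly many sectors, and $|\operatorname{Im}\zeta-k|\le C$ on $S_k$.

Write

$$t=w-c_k,\qquad u=|t|/p_k,\qquad\ell=\log(e+u).$$

On $S_k$ we have

$$D\ge c|t|,\qquad|\zeta-ik|\le C\ell.\tag{2.8}$$

These inequalities also hold on the segments used in §4, which lie within distance $Cp_k$ of $c_k$. We call a point *attached to $c_k$* if it satisfies (2.8) and $|t|\ge1$. At attached points, (2.6), (2.7) and (A1) give

$$|z-z_k|\le C\delta_kb(u),\qquad|z'|\le\frac{C\delta_kb(u)}{|t|},\qquad\left|\frac{z''}{z'}\right|\le\frac C{|t|},\tag{2.9}$$

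where $b(u)=\min\{u,1\}^\gamma\,\ell^K$.

## 3. A Liouville transformation and the tame solutions

Fix $k$, and write $p=p_k$ and $\delta=\delta_k$. Given a solution of (1.3), put

$$G_i=(z')^{i-m}f^{(s+i)}\quad(0\le i<m),\qquad U_j=p^{m-\epsilon}\delta^{j-n}f^{(j)}\quad(0\le j<s).$$

The vector $U$ is absent when $s=0$. By (2.4), equation (1.3) becomes

$$\frac{dG}{dw}=BG+E_1G+E_2U+F\mathbf e,\tag{3.1}$$

$$\frac{dU_j}{dw}=\frac{z'}\delta U_{j+1}\quad(j<s-1),\qquad\frac{dU_{s-1}}{dw}=p^{m-\epsilon}\Big(\frac{z'}\delta\Big)^{m+1}G_0 .\tag{3.2}$$

Here $B$ is the companion matrix of $\omega^m-(-1)^m$, and $\mathbf e$ is the last unit vector. The entries of $E_1$ are built from $z''/z'$ and $a_j(z')^{n-j}$ for $j>s$. Those of $E_2$ are $-a_j\delta^{n-j}p^{\epsilon-m}$ for $j<s$.

Note that $m_j\le\gamma(n-j)$ and $m_j\le m$. So at attached points, (2.3), (2.5) and (2.9) give

$$|E_1|\le C(|t|^{-1}+p^{-\epsilon}),\qquad|E_2|\le Cp^{-\epsilon}\ell^C,\qquad|F(z)|\le C|F(z_k)|\ell^C,\tag{3.3}$$

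$$\Big|\frac{z'}\delta\Big|\le\frac{Cb(u)}{|t|},\qquad p^{m-\epsilon}\Big|\frac{z'}\delta\Big|^{m+1}\le\frac{Cp^{-\epsilon}\ell^C}{|t|(1+u)}.\tag{3.4}$$

The eigenvalues of $B$ are $\omega_l=-e^{-2\pi il/m}$ for $0\le l<m$, so $\omega_0=-1$. Let $g_l$ be the components of $G$ in the eigenbasis $(1,\omega_l,\dots,\omega_l^{m-1})$.

Let $R$ be a large constant. Let $\Sigma\subset S_k$ be a closed convex sector or half-plane with axis direction $e^{i\theta}$, on which $\operatorname{Re}(te^{-i\theta})\ge R$. We call a solution *tame on $\Sigma$* if

$$\|G\|:=\sup_\Sigma|G|(1+u)^{-1/4}<\infty\qquad\text{and}\qquad U\to0\ \text{ at infinity in }\Sigma.$$

A half-plane $\operatorname{Re}(te^{-i\theta})\ge R$ is *admissible* if the direction $e^{i\theta}$ points into $W_k$ and makes an angle at least $\alpha$ with both of its sides.

**Lemma 3.1.** *For large $R$ and $\Lambda$, there is a unique solution $f_k$ of (1.3) that is tame on all admissible half-planes at $c_k$. On each of them,*

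$$\|G\|\le C|F(z_k)|,\qquad|U|\le Cp^{-\epsilon/2}(1+u)^{-1/2}|F(z_k)|.$$

*Proof.* On a sector $\Sigma$ as above, tameness determines $U$ from $G$: one integrates (3.2) from infinity along rays of direction $e^{i\theta}$. On the ray from $t$ we have $|t'|\asymp|t|+|t'-t|$. By (3.4),

$$|U_{s-1}|\le Cp^{-\epsilon}(\log p)(1+u)^{-3/4}\ell^C\|G\|.$$

Each further integration costs a factor $C\ell^C$, since $b(u)/u$ is integrable at $0$. Hence

$$|U|\le Cp^{-\epsilon/2}(1+u)^{-1/2}\|G\|.\tag{3.5}$$

Thus $\Phi=E_1G+E_2U$ is linear in $G$ and satisfies $\|\Phi\|\le\eta\|G\|$, where $\eta=C(R^{-1}+p^{-\epsilon})$.

Suppose that $\Sigma$ contains a ray of direction $e^{i\theta_l}$ with $\operatorname{Re}(\omega_le^{i\theta_l})\ge\sin(\alpha/2)$. For tame solutions, the $l$-th component of (3.1) is then equivalent to

$$g_l(t)=-\int_t^{t+\infty e^{i\theta_l}}e^{\omega_l(t-t')}\,(\Phi+F\mathbf e)_l(t')\,dt'.\tag{3.6}$$

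The kernel is $O(e^{-c|t-t'|})$, and the weight changes by a factor at most $(1+|t-t'|)^{1/4}$. So the integral operator has norm at most $C$.

The axis of an admissible half-plane is at an angle at least $\alpha$ from every direction $2\pi l/m$. Therefore $\theta_l$ exists for every $l$. The same holds on the intersection of two admissible half-planes whose axes differ by at most $\alpha$.

For small $\eta$, the contraction principle now gives a unique tame holomorphic solution on each of these sets, with the stated bounds. By uniqueness on the intersections, all of them extend to the same entire solution. ∎

Put

$$w_k^+=\frac{c_k+c_{k+1}}2+p_k\in\Pi_k,\qquad w_k^-=\frac{c_k+c_{k+1}}2-\frac{p_k}\alpha\in X^-.$$

We use the original coordinate $w$ on $X^-\cup\Pi_k$. We call a vector *dominated* if none of its components exceeds $g_0$ in modulus.

**Lemma 3.2.** *For large $R$ and $\Lambda$, the vector $(g_0,\dots,g_{m-1},U)$ of $f_{k+1}-f_k$ is dominated at $w_k^+$.*

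*Proof.* The sector $\Sigma=\{|\arg(w-w_k^+)|\le\pi/2-\alpha\}$ lies in an admissible half-plane at $c_k$ and in one at $c_{k+1}$. So $f_{k+1}-f_k$ is a tame solution of the homogeneous equation on $\Sigma$.

For $l\ne0$, formula (3.6) applies with $F=0$ and gives $\|g_l\|\le C\eta\|G\|$. For $l=0$ we integrate along segments from the vertex:

$$g_0(w)=e^{w_k^+-w}g_0(w_k^+)+\int_{w_k^+}^we^{w'-w}\Phi_0(w')\,dw'.$$

The kernel again decays exponentially. Hence $\|G\|\le C|g_0(w_k^+)|+C\eta\|G\|$, and so $\|G\|\le C|g_0(w_k^+)|$. By this and (3.5), every other component at $w_k^+$ is at most $C(\eta+p^{-\epsilon/2})|g_0(w_k^+)|$. ∎

We now fix $R$.

## 4. Connection formulae

We adjoin one more component, $V=F(z_k)e^{-t/2}$, and take $V=0$ for homogeneous solutions. Then $Y=(g_0,\dots,g_{m-1},U,V)$ satisfies

$$\frac{dY}{dw}=(\Delta+E)Y,\qquad\Delta=\operatorname{diag}\big(\omega_0,\dots,\omega_{m-1},0,\dots,0,-\tfrac12\big).$$

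Consider the attached points with $u\le C$. For the non-homogeneous equation we require in addition that $\operatorname{Re}t\le-|t|/2$. At such points, (3.3) and (3.4) give

$$|E|\le C(|t|^{-1}+p^{-\epsilon}).\tag{4.1}$$

**Lemma 4.1.** *Consider a segment of direction $e^{i\theta}$ with $|\theta-\pi|\le\alpha$, on which $|E|$ is smaller than a suitable constant. If $Y\ne0$ is dominated at the initial point, then it is dominated along the whole segment, $g_0$ does not vanish, and $|g_0'/g_0+1|\le C|E|$.*

*Proof.* The number $\operatorname{Re}(\omega_0e^{i\theta})$ exceeds the corresponding number for each other diagonal entry of $\Delta$ by at least some $c>0$. Suppose that $Y$ is dominated at a point and that another component satisfies $|Y_i|=|g_0|$ there. The derivative of $\log|Y_i/g_0|$ along the segment is then at most $-c+C|E|<0$. So domination persists. The estimate follows from the first row of the system. ∎

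**Lemma 4.2.** *There are constants $R_1$, as large as we wish, and $c_*\ne0$ with the following property. For large $\Lambda$, the vector $Y$ of $f_k$ is dominated at $w=c_k-R_1$, and there*

$$g_0=c_*F(z_k)(1+o(1))\qquad(\Lambda\to\infty),$$

*uniformly in $k$ and $d$.*

*Proof.* Put $\hat z=(z-z_k)/\varrho_k$ and $\Psi(\hat z)=f_k^{(s)}(z)/(\varrho_k^mF(z_k))$. Let $\Lambda\to\infty$, with $k$ and $d$ arbitrary. By Koebe's theorem, $\hat z\to\hat t$ locally uniformly. Hence $\varrho_k^mA\to(-1)^m\hat z$ and $F/F(z_k)\to1$.

Write (1.3) as a system in $\hat z$ for $\Psi,\dots,\Psi^{(m-1)}$ and $U/F(z_k)$. By (2.5) and (2.7), all coefficients involving the $a_j$ tend to zero, and so do those in the equations for $U$. By Lemma 3.1, at a fixed point of an admissible half-plane the derivatives of $\Psi$ are bounded and $U/F(z_k)\to0$.

So $U/F(z_k)\to0$ locally uniformly, and every subsequence of the $\Psi$ has a further subsequence converging to a solution of

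$$\Psi^{(m)}+(-1)^m\hat z\,\Psi=1.$$

The limiting vector $G/F(z_k)$ is bounded on the admissible half-plane whose axis bisects $W_k$. The argument with (3.6) shows that only one solution has this property.

That half-plane lies in $|\arg\hat z|<\gamma\pi/2$. There the solution

$$\Psi_*(\hat z)=(-1)^m\int_0^\infty\exp\Big(-\hat zx-\frac{x^{m+1}}{m+1}\Big)dx\tag{4.2}$$

satisfies $\Psi_*^{(i)}=O(|\hat z|^{-1-i})$, so its vector $G$ is bounded. Hence $\Psi\to\Psi_*$.

The ray $t<0$ corresponds to $\hat z=-x_1^m$, where $x_1>0$, $|t|=\gamma x_1^{m+1}$ and $d\hat z/dw=1/x_1$. Laplace's method in (4.2) gives

$$G_i=x_1^{m-i}\Psi_*^{(i)}\sim(-1)^{m+i}\sqrt{2\pi/m}\;x_1^{(m+1)/2}e^{|t|}\qquad(t\to-\infty).$$

Thus $G$ is asymptotically parallel to the eigenvector of $\omega_0$, and it is much larger than $e^{|t|/2}$. Take $R_1$ large, and let $c_*$ be the value of $g_0$ for $\Psi_*$ at $t=-R_1$. ∎

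Fix $R_1$ so large that (4.1) makes Lemma 4.1 applicable when $|t|\ge R_1$. Apply that lemma on the segments from $c_k-R_1$ to $w_k^-$ and to $w_{k-1}^-$. On them, $\int|E|\,|dw|\le Cp_k^{1-\epsilon}$. Writing $g_0[f]$ for the component belonging to $f$, we obtain

$$\begin{aligned}g_0[f_k](w_k^-)&=c_*F(z_k)\exp(c_k-R_1-w_k^-+\varepsilon_k^+),\\ g_0[f_k](w_{k-1}^-)&=c_*F(z_k)\exp(c_k-R_1-w_{k-1}^-+\varepsilon_k^-),\end{aligned}\tag{4.3}$$

with $|\varepsilon_k^\pm|\le Cp_k^{1-\epsilon}$. Here $\varepsilon_k^\pm$ is the principal logarithm of the factor $1+o(1)$ in Lemma 4.2, plus the integral of $g_0'/g_0+1$ along the segment.

**Proposition 4.3.** *Using the principal logarithm, put*

$$e_k(d)=\log\frac{F(z_{k+1})}{F(z_k)}+\varepsilon_{k+1}^--\varepsilon_k^+ .$$

*For large $\Lambda$, the function $e_k$ is continuous on $\mathcal D$ in the product topology, and $|e_k|\le Cp_k^{1-\epsilon}$. Moreover, $f_{k+1}=f_k$ if and only if*

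$$d_k+e_k(d)\in2\pi i\,\mathbb Z.\tag{4.4}$$

*Proof.* The bound follows from (2.3) and (4.3). By (4.3), condition (4.4) says that $g_0[f_{k+1}-f_k]$ vanishes at $w_k^-$. If $f_{k+1}\ne f_k$, then Lemmas 3.2 and 4.1, applied on the horizontal segment from $w_k^+$ to $w_k^-$, show that it does not vanish there. This proves the equivalence.

If a sequence of parameters converges in $\mathcal D$, then the dilatations of the maps $\chi$ converge almost everywhere. By (A2), the maps $\chi$, the functions $z(w)$ and the coefficients $A$ converge locally uniformly. The bounds of Lemma 3.1 are uniform, so every limit of the solutions $f_k$ is tame. By uniqueness it is the solution $f_k$ for the limiting parameter. Thus $e_k$ is continuous. ∎

## 5. Proof of Theorem 1.2

### 5.1. Sufficiency part

For large $\Lambda$ we have $2\pi+Cp_k^{1-\epsilon}\le p_k^{1-\epsilon/2}$ for all $k$. Hence

$$d\longmapsto\Big(2\pi i\Big\lfloor\frac{p_k}{2\pi}\Big\rfloor-e_k(d)\Big)_{k\in\mathbb Z}\tag{5.1}$$

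maps the compact convex set $\mathcal D$ continuously into itself. By the Schauder–Tychonoff theorem it has a fixed point. For this $d$, all the $f_k$ equal one solution $f$, and $\rho(A)=\rho$ by Lemma 2.3.

The function $f$ is transcendental. Indeed, if it were a polynomial, then $f^{(s)}\equiv0$, since otherwise $A$ would be rational. Tameness would then give $f\equiv0$, contrary to $F\not\equiv0$.

The admissible half-planes cover $\Theta(\{\operatorname{Re}\zeta\ge x_0\})$ for some $x_0$. On those at $c_k$, Lemma 3.1 and (2.9) give $|f|\le C\delta_k^n|F(z_k)|$, and we have $|\operatorname{Im}\zeta-k|\le C$. Therefore

$$|f(z)|\le C\langle z\rangle^C\qquad\text{for }z=\chi(\zeta),\ \operatorname{Re}\zeta\ge x_0.\tag{5.2}$$

Let $N=N(r)$ be the central index of $f$, and let $z$ be a point of maximum modulus on $|z|=r$. By (5.2), Lemma 2.3(b) applies at $z$ for large $r$. For $r$ outside a set of finite logarithmic measure, (A5) turns (1.3) into

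$$(1+o(1))A(z)=-(1+o(1))\Big(\frac Nz\Big)^m-\sum_{j\ne s}(1+o(1))\,a_j(z)\Big(\frac Nz\Big)^{j-s}+O(r^{-1}).\tag{5.3}$$

By (1.5), there is $0<\eta<1$ such that for large $r$,

$$|a_j(z)|\le r^{(n-j)(\rho-1)+m_j(\sigma-\rho)-\eta}\le r^{(n-j)(\sigma-1)}.\tag{5.4}$$

If $N\ge r^{\sigma+\eta'}$ for some fixed $\eta'>0$, then $(N/z)^m$ dominates every other term of (5.3). This is impossible, so $\rho(f)\le\sigma$.

The equation gives $\rho(f)\ge\rho(A)=\rho$. Suppose that $\rho(f)<\sigma$, and choose $\eta'>0$ with $\rho(f)<\sigma-\eta'$ and $(s+1)\eta'\le\eta$. There are arbitrarily large $r_1$ such that

$$r^{\rho-\eta'}\le N(r)\le r^{\sigma-\eta'}\qquad(r_1\le r\le2r_1).$$

In (5.3), use the upper bound for the positive powers of $N/z$. For the negative powers, use the lower bound together with the first inequality of (5.4). This gives $|A(z)|\le Cr^{m(\sigma-1)-\eta'}$.

By Lemma 2.3(b), we then have $|z-z_k|\le\delta_kr^{-\eta'/2}$ for some $k$. The radii $r$ for which this can happen form a set of logarithmic measure at most $C\sum_k\delta_k|z_k|^{-1-\eta'/2}$. This sum is finite by Lemma 2.2, a contradiction. Hence $\rho(f)=\sigma$, and (b) is proved.

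### 5.2. Necessity part

Let $A$ and $f$ be as in (a). Solving (1.3) for $A$ gives $\rho(A)\le\rho(f)$. Fix $\sigma_1>\rho(f)$, and define $\mathbf b=(b_0,\dots,b_s)$ by

$$\sum_{i=0}^s\frac{f^{(i)}(z)}{i!}(x-z)^i=\sum_{j=0}^sb_j(z)x^j .$$

Then $f^{(s)}=s!\,b_s$. For $|z|\ge1$ we also have $|f|\le C|z|^s|\mathbf b|$ and $|\mathbf b'|\le C|z|^s|f^{(s+1)}|$. The function $v=\log|\mathbf b|$ is subharmonic, and $v\le|z|^{\sigma_1}$ for large $|z|$.

Let $N$ be a large integer, to be chosen below, and put $K_1=1+\max_{|z|=1}|A|$. Let $\Omega$ be a component of $\{|z|>1:|A|>K_1|z|^N\}$. It exists because $A$ is transcendental, and it is unbounded by the maximum principle.

**Claim.** *For large $N$, the function $v$ is bounded above on $\Omega$.*

Suppose not. For large $h$, let $V_h$ be the component of $\{v<h\}$ containing $0$. Then $\Omega$ meets $\partial V_h$ at some point $y_h$. We have $v(y_h)=h$, and $r=|y_h|\to\infty$ as $h\to\infty$.

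Put $\delta=r^{-2\sigma_1-1}$. Since $v\le h$ on the connected set $\overline{V_h}$, Beurling's estimate (A3) in $B(y_h,1)$ gives $v\le h+1$ on $B(y_h,2\delta)$. By Cauchy's estimates and (1.3), there is $C_1$, independent of $N$, such that

$$|f^{(s)}|\le r^{C_1}e^h\ \text{ on }B(y_h,\delta),\qquad|f^{(s)}|\le r^{C_1-N}e^h\ \text{ on }B(y_h,\delta)\cap\Omega .$$

The latter set joins the centre of the disc to its boundary. A second application of (A3) gives $|f^{(s)}|\le r^{C_1-N/2}e^h$ on $B(y_h,2c\delta)$, with $c>0$ absolute. Hence $|\mathbf b'|\le r^{C_2-N/2}e^h$ on $B(y_h,c\delta)$, with $C_2$ independent of $N$. For large $N$ we conclude that

$$|v-h|\le r^{-4\sigma_1-5}\qquad\text{on }B(y_h,c\delta).$$

The annulus $2^i\le|z|<2^{i+1}$ can be covered by $O(2^{i(4\sigma_1+4)})$ sets of diameter less than every corresponding $c\delta$. The values $h$ for which $y_h$ lies in one of these sets form a set of diameter $O(2^{-i(4\sigma_1+5)})$. Summing over the sets and over $i$, we find that all large $h$ lie in a set of finite measure. This contradiction proves the claim.

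So $|f^{(s)}|\le K_2$ on $\Omega$ for some $K_2>0$. Let $v_1=\log|A/(K_1z^N)|$ on $\Omega$ and $v_1=0$ elsewhere, and let $v_2=\log^+|f^{(s)}/K_2|$. These are non-constant, non-negative subharmonic functions with $v_1v_2\equiv0$. Their orders are at most $\rho(A)$ and $\rho(f)$. By (A4), $1/\rho(A)+1/\rho(f)\le2$. ∎

## 6. Proof of Theorem 1.3

The new difficulty is that the points $z_k$ may approach zeros of $F$ as $d$ varies. We avoid this by rotating the $z$-plane.

Take $\epsilon=1/8$. Choose $\sigma$ so large that $\beta\ge50$, $(\rho,\sigma)\in\mathcal R$, and (1.5) holds with $m_j-2\epsilon$ in place of $m_j$. Replace $z$ by $e^{ia}z$, and give the parameters $\mathbf x=(a,d)$ the norm

$$\|\mathbf x\|=\max\Big\{|a|,\ \sup_k|d_k-ip_k|\,p_k^{\epsilon/2-1}\Big\}.$$

The estimates above that do not involve $F$ hold uniformly for $\|\mathbf x\|\le2$, with $a$ complex and $L$ large.

**Step 1. Dependence on the parameters.** In each flat chart, $w\circ\Theta$ is affine in $d$. By (A2), $\chi(\zeta)$ is holomorphic along complex lines in the parameter space. Differentiating the identity $z(w\circ\Theta(\zeta))=\chi(\zeta)$ shows that $z(w)$ is holomorphic in the parameters too, and hence so is $A$.

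We claim that $\log z_k$ is Lipschitz in $\mathbf x$, with a constant independent of $k$ and $\Lambda$. It suffices to take $a=0$ and vary $d$.

A variation of $d$ of norm one produces an infinitesimal dilatation $\dot\mu$. It vanishes on the sectors, and on the $j$-th strip it is $O(p_j^{-\epsilon/2})=O(\langle j\rangle^{-3})$. The strips with $|j|\le\sqrt T$ occupy a proportion $O(T^{-1/2})$ of the annulus $T\le|\zeta|\le2T$. By (A1), the mean of $|\dot\mu|^3$ over $2^i\le|z|\le2^{i+1}$ is therefore $O(2^{-ci})$.

The variational formula in (A2) gives

$$\Big|\frac{\dot z_k}{z_k}\Big|\le\frac1\pi\iint\frac{|\dot\mu(\xi)|}{|\xi|}\Big(\frac1{|\xi-z_k|}+\frac1{|\xi-L|}\Big)\,d\mathrm{Area}(\xi).$$

By Hölder's inequality, the $i$-th dyadic annulus contributes $O(2^{-ci/3})$. The unit disc contributes $O(1)$. This proves the claim.

**Step 2. Good parameters.** Since $\rho(F)<\rho$, Lemma 2.2 gives $\log|F(\chi(\zeta))|\le C\langle\zeta\rangle^{\vartheta}$ for some $\vartheta<1$. At points attached to $c_k$ it follows that

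$$|F(z)|\le e^{C\langle k\rangle}(1+u)^{1/4}.\tag{6.1}$$

So $f_k$ exists as in Lemma 3.1, with $\|G\|\le e^{C\langle k\rangle}$, and Lemma 3.2 is unchanged. The solution $f_k$ is holomorphic in the parameters, being a uniform limit of iterates of (3.6).

Choose $r_k\le C\langle k\rangle^2$ so that $|z_k|\le r_k$ for all parameters and $\log|F|\le C\langle k\rangle$ on $|z|\le8r_k$. By Jensen's formula, $F$ has $O(\langle k\rangle)$ zeros in $|z|\le4r_k$. Let $\Xi_k\subset\mathbb R/2\pi\mathbb Z$ consist of $0$ and the arguments of the non-zero ones. Put $\varpi_k=\varpi\langle k\rangle^{-3}$, where $\varpi>0$ is a small constant.

Factoring out these zeros shows that a branch of $\log F$ satisfies

$$|\log F|\le C\langle k\rangle^2\tag{6.2}$$

on each component of $\{1\le|z|\le2r_k,\ \operatorname{dist}(\arg z,\Xi_k)\ge\varpi_k/2\}$. The constant here may depend on $\varpi$. We fix such branches.

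Call $\mathbf x$ *$k$-good* if $\operatorname{dist}(\arg z_k,\Xi_k)\ge\varpi_k$, and suppose that this holds. There are two ranges of $t$.

- If $|t|\le p_k^{1/2}$, then $|z/z_k-1|\le Cp_k^{-1/4}$. By (6.2) and Cauchy's estimate, $|\log F(z)-\log F(z_k)|\le C\langle k\rangle^5p_k^{-1/4}$, which tends to $0$ uniformly as $\Lambda\to\infty$.
- If $|t|\ge p_k^{1/2}$, then (6.1) and (6.2) give $|F(z)/F(z_k)|\le e^{\sqrt{|t|}}$ for large $\Lambda$.

Hence $|F(z)|\le C|F(z_k)|e^{\sqrt{|t|}}$ at all attached points.

Since $s=0$, there is no vector $U$. The contraction argument for (3.6) then works with the weight $e^{\sqrt{|t|}}$ as well, after increasing $R$. By uniqueness it produces the same $f_k$, now with $|G|\le C|F(z_k)|e^{\sqrt{|t|}}$.

Lemma 4.2 goes through with this bound, because $\Psi_*$ is also unique in this larger class. Estimate (4.1) still holds, because $|F/V|\le Ce^{\sqrt{|t|}-|t|/4}$. So (4.3) holds for $k$-good parameters. For them, the functions

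$$\lambda_k^\pm=\log F(z_k)+\varepsilon_k^\pm$$

are holomorphic and $O(p_k^{1-\epsilon})$.

**Step 3. The fixed point.** Put

$$\psi_k=\min\Big\{1,\ \max\Big\{0,\ \frac{\operatorname{dist}(\arg z_k,\Xi_k)}{\varpi_k}-2\Big\}\Big\},\qquad\tilde e_k=\psi_{k+1}\lambda_{k+1}^--\psi_k\lambda_k^+,$$

where a product is zero if its first factor is zero.

If $\psi_k(\mathbf x)>0$, then by Step 1 all parameters within distance $c\varpi_k$ of $\mathbf x$ are $k$-good. Cauchy's estimate shows that on $\|\mathbf x\|\le1$, the function $\tilde e_k$ has Lipschitz constant at most

$$C\langle k\rangle^3p_k^{1-\epsilon}=o(p_k^{1-\epsilon/2})\qquad(\Lambda\to\infty),$$

uniformly in $k$. So for each $a\in[0,1]$, the map (5.1) with $\tilde e_k$ in place of $e_k$ is a contraction of $\mathcal D$. Its fixed point $d(a)$ is Lipschitz in $a$, with constant $o(1)$.

By Step 1, along the curve $(a,d(a))$ each $\arg z_k$ increases at a rate between $1/2$ and $2$. Hence the set of $a\in[0,1]$ for which some $\psi_k\ne1$ has measure at most

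$$C\sum_k\langle k\rangle\varpi_k\le C'\varpi,$$

where $C'$ does not depend on $\varpi$ or $\Lambda$. Choose first $\varpi<1/C'$, then $\Lambda$ large, and then $a$ outside this set. The proof of Proposition 4.3 shows that all the $f_k$ equal one solution $f$.

This solution is not a polynomial, since otherwise $\rho(A)\le\rho(F)$. In place of (5.2) we have $\log|f(z)|\le\langle z\rangle^C$ in the same region. If $f$ had infinite order, there would be arbitrarily large non-exceptional radii at which both $\log\max_{|z|=r}|f|$ and $N(r)$ exceed any given power of $r$. At such radii, Lemma 2.3(b) and (5.3) would hold, and $(N/z)^m$ would dominate all other terms of (5.3). So $\rho(f)<\infty$. ∎

## 7. Proofs of Theorem 1.1 and the corollaries

The following lemma is standard (see [15]).

**Lemma 7.1.** *Every solution of (1.1) satisfies $\rho(f)\le\max\{\lambda(f),\rho(A),\rho(F)\}$.*

*Proof.* Write $1/f=(f''/f+A)/F$. The first main theorem and the lemma on the logarithmic derivative give

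$$T(r,f)\le N(r,1/f)+T(r,A)+T(r,F)+O(\log rT(r,f))$$

outside a set of finite measure. ∎

*Proof of Theorem 1.1.* By Lemma 7.1, the non-oscillatory solutions are those of finite order. In (a) and (b), a polynomial solution is impossible, because $A=(F-f'')/f$.

Part (a) now follows from Theorems A and 1.3. Part (b) follows from Theorem 1.2, in which (1.5) is vacuous, and from Lemma 7.1. ∎

*Proof of Corollary 1.4.* Every pair in $\mathcal R$ has $\rho>1/2$. Conversely, if $\rho>1/2$, then $(\rho,\sigma)\in\mathcal R$ and (1.5) holds for all large $\sigma$. ∎

*Proof of Corollary 1.5.* If $s\le n/2$, then $m_j=(n-j)/2$, and for constant $a_j$ condition (1.5) reads $\rho+\sigma>2$. This holds throughout $\mathcal R$ except at $(1,1)$. For that pair, arrange $F\not\equiv0$ as in §2, and take $f=e^z$ and $A=Fe^{-z}-1-\sum a_j$. ∎

## 8. The quantization conditions and the Lommel functions

We close with a comparison that is not needed for the proofs. In (1.2), with $\nu$ large and positive, the zeros of the coefficient are $z_k=\log\nu+\pi ik$. The periods are $d_k=\pi i\nu$, and $\log F$ increases by $\pi i(\mu+1)$ from one zero to the next. Keeping these two terms in (4.4) gives

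$$\mu+\nu\in2\mathbb Z+1,$$

which is the quantization rule of [7]. The local model is also a Lommel function: for $m=2$, the function (4.2) is $\tfrac23\hat z^{1/2}S_{0,1/3}(\tfrac23\hat z^{3/2})$.

For a periodic equation, the conditions (4.4) collapse to a single condition on the parameters. In general there is one condition and one free period for each zero of $A$. The integers in (4.4) can then grow with $k$, and their rate of growth determines the ratio $\rho(f)/\rho(A)$.

## Appendix A. Preliminaries

**(A1) Distortion** [2]. Let $\chi$ be a $K$-quasiconformal homeomorphism of $\mathbb C$. If $x=|a-b|/|a-c|$, then

$$|\chi(a)-\chi(b)|\le C_K\max\{x^K,x^{1/K}\}\,|\chi(a)-\chi(c)|.$$

If $E$ is a measurable subset of a disc $B$, then the areas satisfy $|\chi(E)|/|\chi(B)|\le C_K(|E|/|B|)^{1/K}$.

**(A2) Dependence on the dilatation** [1, 2]. Normalize $K$-quasiconformal homeomorphisms of $\mathbb C$ by their values at two points. If the dilatations converge almost everywhere, then the maps converge locally uniformly to the normalized map with the limiting dilatation. If the dilatation depends holomorphically on a parameter, then so does the value of the map at each point. For maps fixing $0$ and $L$, the derivative at the identity in the direction $\dot\mu$ is

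$$\dot z=-\frac1\pi\iint\dot\mu(\xi)\,\frac{z(z-L)}{\xi(\xi-L)(\xi-z)}\,d\mathrm{Area}(\xi).$$

**(A3) Beurling's estimate** [9]. Let $v$ be subharmonic in $B(a,r)$, with $v\le T$ for some $T\ge0$. If $v\le0$ on a continuum joining $a$ to the boundary, then $v(z)\le CT\sqrt{|z-a|/r}$, with $C$ absolute.

**(A4) Disjoint tracts** [16, 17]. Let $v_1,v_2\ge0$ be continuous, non-constant subharmonic functions in $\mathbb C$ of finite orders $\rho_1,\rho_2$, with $v_1v_2\equiv0$. Then $1/\rho_1+1/\rho_2\le2$.

Indeed, let $\theta_i(x)$ be the angular measure of $\{v_i>0\}$ on $|z|=x$. The Carleman–Tsuji inequality gives

$$\log\max_{|z|=2r}v_i\ge\pi\int_{r_0}^r\frac{dx}{x\,\theta_i(x)}-O(1).$$

Now use the Cauchy–Schwarz inequality and $\theta_1+\theta_2\le2\pi$.

**(A5) Wiman–Valiron theory** [15]. Let $f$ be transcendental entire, with central index $N(r)$. Then $\rho(f)=\limsup\log N(r)/\log r$. For each fixed $j$, at points of maximum modulus on $|z|=r$,

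$$f^{(j)}(z)/f(z)=(1+o(1))\,(N(r)/z)^j$$

as $r\to\infty$ outside a set of finite logarithmic measure.
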